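\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}\newcommand{\F}{\mathbb F}
\newcommand{\1}{\mathbf 1}\newcommand{\eps}{\varepsilon}\newcommand{\vp}{\varphi}
\newcommand{\Ab}{\mathbf A}\newcommand{\Db}{\mathbf D}\newcommand{\Mb}{\mathbf M}
\newcommand{\Yb}{\mathbf Y}\newcommand{\Zb}{\mathbf Z}
\newcommand{\Bc}{\mathcal B}\newcommand{\Cc}{\mathcal C}\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}\newcommand{\Hc}{\mathcal H}\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}\newcommand{\Oc}{\mathcal O}\newcommand{\Rc}{\mathcal R}
\newcommand{\vr}{\mathrm v}\newcommand{\zr}{\mathrm z}\newcommand{\kr}{\mathrm k}
\newcommand{\Ur}{\mathrm U}\newcommand{\Er}{\mathrm E}\newcommand{\T}{\mathrm T}

\newtheorem{Theorem}{Theorem}[section]
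\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Impulse control with Bayesian parameter adjustments:\\ dynamic programming and the exact condition for comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the impulse control problem of Baradel, Bouchard and Dang, in which the prior on an unknown parameter is revised after each impulse. For Borel impulses and gains, and arbitrary priors, we prove the full dynamic programming principle, which they left open. We also show that the value function is the supremum of the strict viscosity sub-solutions of their quasi-variational equation. Under their continuity condition, we determine exactly when this equation is well posed. Comparison, which they assume, holds if and only if no strategy makes infinitely many impulses with positive probability. A solution exists if and only if a last impulse at the horizon is not profitable, and the value function is then the smallest one. No local compactness of the set of priors and no dominated likelihood are needed.
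\end{abstract}

\section{Introduction}

We consider a controller who acts on a diffusion through impulses. The duration and the effect of an impulse depend on an unknown parameter, about which one can learn only by acting. The typical example is a trader who discovers execution times and market impact by sending orders.

This problem was introduced by Baradel, Bouchard and Dang \cite{BBD}.\footnote{We refer throughout to the arXiv version revised in September 2017.} Their Theorem 3.1 states that the value function is continuous and is the unique bounded viscosity solution of a quasi-variational equation, in which the prior is a state variable. They assume that the likelihood is dominated, that the set of priors is locally compact, that the intervention operator preserves semicontinuity, and that comparison holds. They establish one half of the dynamic programming principle and leave the other half open.

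Comparison for such equations is usually derived from a strict super-solution, a fixed cost or a minimal delay, see \cite[Section 5]{BBD} and \cite{Sey,EM,BP}. Exponential delays are treated in \cite{BHS}. For switching systems one assumes that there is no free loop \cite{HM}, and turns to minimal solutions otherwise \cite{Ale}. The more recent Bayesian problems of \cite{CKM,BC} concern continuous controls and reduce to finite dimensional statistics. We know of no necessary and sufficient condition for the equation of \cite{BBD}.

In this paper, we first drop all four assumptions. We prove the dynamic programming principle and characterize the value function as the supremum of the strict sub-solutions. We also show that a sub-solution $U$ and a super-solution $V$ that are ordered after the horizon satisfy
\[
U-V\le p\,\sup(U-V)^+ ,
\]
where $p$ is the largest probability of making infinitely many impulses. We then restore the semicontinuity assumption alone. In that case $p$ is optimal at every point, and comparison is equivalent to $p\equiv0$. This can be checked for each value of the parameter separately, as if it were known. Existence of a solution is equivalent to a compatibility condition at the horizon. This last condition is absent from \cite[Theorem 3.1]{BBD} and has to be added there, see Example \ref{ex:C}.

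The difficulty identified in \cite{BBD} is that the filtration depends on the initial data, which seems to rule out measurable selection. We show that it is enough to wait, after each impulse, until the state hits a compact set. Compact sets form a fixed Polish space, in which selection is possible. Moreover, the prior is constant between two impulses, so that all viscosity arguments can be carried out in finite dimension.

Several ingredients are classical. Iterated optimal stopping goes back to \cite{BL}, and optimal stopping with irregular rewards is treated in \cite{EK}. For fully observed impulse problems, the value function is described as a minimal superharmonic function in \cite{Chr,BCS}. Envelopes of sub-solutions are the basis of Perron's method \cite{Ish,BaS}. In discrete time, the link between termination of policies and uniqueness for Bellman's equation is well known, see \cite{Ber}.

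The model is described in Section \ref{sec:model}, and the results are stated in Section \ref{sec:main}. Section \ref{sec:proofs} contains the proofs of dynamic programming and of the viscosity properties. Section \ref{sec:comp} deals with the condition for comparison and gives examples.

\section{The impulse problem with an unknown parameter}\label{sec:model}

Let $\Ur$ and $\Er$ be Polish spaces, and let $\P_\epsilon$ be a probability on $\Er$. The coordinates of $\Omega:=C([0,T],\R^d)\times\Ur\times\Er^{\mathbb N}$ are denoted by $W$, $\upsilon$ and $(\epsilon_i)_{i\ge0}$. Given a probability $m$ on $\Ur$, we let $\P_m$ be the product of the Wiener measure, $m$ and $\P_\epsilon^{\otimes\mathbb N}$. We write $\F=(\Fc_s)_{s\ge0}$ for the usual $\P_m$-augmentation of $\sigma(W_{\cdot\wedge s},\upsilon,(\epsilon_i)_{i\ge0})$. The sup-norm is $\|\cdot\|$, and usc and lsc stand for upper- and lower-semicontinuous.

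\subsection{The controlled system}

Set $\Zb:=[0,T]\times\R^d$. The coefficients $\mu$ and $\sigma$ are continuous on $\Zb$, and Lipschitz in $x$ uniformly in $t$. For $z=(t,x)\in\Zb$, let $X^z$ solve
\[
dX_s=\mu(s,X_s)ds+\sigma(s,X_s)dW_s\ \text{ on }[t,T],\qquad X_t=x,
\]
and keep it constant before $t$ and after $T$. We take the version that is continuous in $(z,s)$, see \cite[Chapter II]{Kun}. Random initial conditions can then be substituted, and the flow and strong Markov properties hold. We set $X^z\equiv x$ if $t>T$, and $Z^z_s:=(s,X^z_s)$.

The set of actions $\Ab$ is a non-empty Borel subset of a Polish space. The end time and the outcome of an action are given by a Borel map
\[
\zr'=(\varpi,F):\Zb\times\Ab\times\Ur\times\Er\to\R_+\times\R^d,\qquad \varpi(t,\cdot)\ge t .
\]

A \emph{strategy} $\phi=(\tau_i,\alpha_i)_{i\ge1}$ starting from $z\in\Zb$ is defined recursively. Let $\zeta_0:=z$ and let $\Hc_0$ be trivial. Suppose that the state $\zeta_i=(\vartheta_i,\xi_i)$ and the information $\Hc_i$ after $i$ actions are given, and set $X^i:=X^{\zeta_i}$. Then $\tau_{i+1}$ is a stopping time of the right-continuous filtration generated by $\Hc_i$ and $X^i$, with values in $[\vartheta_i,T]\cup\{\infty\}$. The action $\alpha_{i+1}\in\Ab$ is measurable at time $\tau_{i+1}$ for this filtration. We set
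\begin{align*}
\zeta_{i+1}&:=\zr'(\tau_{i+1},X^i_{\tau_{i+1}},\alpha_{i+1},\upsilon,\epsilon_{i+1})\ \text{ if }\tau_{i+1}<\infty,\qquad \zeta_{i+1}:=(\infty,0)\ \text{ otherwise},\\
\Hc_{i+1}&:=\Hc_i\vee\sigma(\tau_{i+1},\alpha_{i+1},X^i_{\cdot\wedge\tau_{i+1}},\zeta_{i+1}).
\end{align*}
By induction, $\tau_i$ and $\vartheta_i$ are $\F$-stopping times and $\Hc_i\subset\Fc_{\vartheta_i}$. Strategies do not depend on the prior.

The number of impulses is $N^\phi:=\#\{i\ge1:\tau_i<\infty\}$. We denote by $\bar\Phi^z$ the set of all strategies, and by $\Phi^z$ the set of \emph{admissible} ones, for which $N^\phi$ is bounded. The observation filtration $\F^\phi\subset\F$ is the usual augmentation of the filtration that reveals $(\tau_i,\alpha_i)$ at $\tau_i$, $\zeta_i$ at $\vartheta_i$, and $X^i$ progressively on $[\vartheta_i,\tau_{i+1}]$.

\begin{Remark}\label{rem:conv}
(a) In \cite{BBD}, $\tau_i$ is required to be a stopping time of a filtration that itself depends on $\tau_i$. Read literally, this would allow $\tau_i$ to reveal $\upsilon$ when $\vartheta_i=\tau_i$. Our recursive definition expresses the non-anticipativity that is used in \cite[Proposition 2.1 and Remark 4.1]{BBD}. As in \cite[Section 2.3]{BBD}, an action may end after $T$.

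(b) It is also required in \cite{BBD} that the finite $\tau_i$ be strictly increasing. Call $\Phi^z_<$ this subset of $\Phi^z$. It equals $\Phi^z$ if $\varpi(t,\cdot)>t$. In general, Theorem \ref{thm:main} shows that it gives the same value whenever the equation has a solution.
\end{Remark}

\subsection{Bayesian updates}

By \cite[Proposition 7.27]{BS}, there is a Borel map $\mathfrak M$ such that $\mathfrak M(m;z',z,a)$ is the $\P_m$-conditional law of $\upsilon$ given $\zr'(z,a,\upsilon,\epsilon_1)=z'$. It is given by Bayes' formula when the likelihood is dominated.

We fix a Borel set $\Mb$ of probabilities on $\Ur$ that is stable under $\mathfrak M$, and endow it with a metric ${\rm d}$ for weak convergence. The set of all probabilities is always a possible choice. Set
\[
\Yb:=\R_+\times\R^d\times\Mb,\qquad \Db:=\Zb\times\Mb,\qquad \Db^c:=\Yb\setminus\Db .
\]
Points of $\Yb$ are written $y=(z,m)=(t,x,m)$, and $Y^y_s:=(Z^z_s,m)$. For $y\in\Db$, let $\kr(\cdot|y,a)$ be the $\P_m$-law of $(z',\mathfrak M(m;z',z,a))$ with $z'=\zr'(z,a,\upsilon,\epsilon_1)$. This is a Borel kernel.

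Along a strategy, we define $M_0:=m$ and
\[
M_{i+1}:=\mathfrak M\big(M_i;\zeta_{i+1},(\tau_{i+1},X^i_{\tau_{i+1}}),\alpha_{i+1}\big),
\]
with $M_{i+1}:=M_i$ if $\tau_{i+1}=\infty$. The variable $\eta_i:=(\zeta_i,M_i)$ is $\Hc_i$-measurable. We set
\[
Y^i_s:=(s,X^i_s,M_i),\qquad Y^\phi_s:=Y^i_s\ \text{ for }\vartheta_i\le s<\tau_{i+1}.
\]
Thus $Y^\phi$ is defined outside the latency periods $[\tau_i,\vartheta_i)$.

Let $\Gc_i:=\sigma(W,\zeta_1,\dots,\zeta_i)$. By induction, $\Hc_i\subset\Gc_i$, and $Y^i$, $\tau_{i+1}$ and $\alpha_{i+1}$ are $\Gc_i$-measurable.

\begin{Proposition}\label{prop:filter}
Given $\Gc_i$, the law of $(\upsilon,\epsilon_0,\epsilon_{i+1},\epsilon_{i+2},\dots)$ is $M_i\otimes\P_\epsilon^{\otimes\mathbb N}$. On $\{\tau_{i+1}<\infty\}$, that of $\eta_{i+1}$ is $\kr(\cdot|Y^i_{\tau_{i+1}},\alpha_{i+1})$.
\end{Proposition}

\begin{proof}
The first claim holds for $i=0$. Assume it for $i$ and condition on $\Gc_i$. This fixes all the arguments of $\zr'$ in $\zeta_{i+1}$ except $(\upsilon,\epsilon_{i+1})$. This pair has law $M_i\otimes\P_\epsilon$ and is independent of the remaining noises. The second claim follows, and the definition of $\mathfrak M$ gives the first one for $i+1$.
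\end{proof}

\subsection{Gain function}

Let $g$ be a bounded Borel function on $\Yb\times\Ur\times\Er$, and set
\[
G(y):=\iint g(y,u,e)\,m(du)\P_\epsilon(de),\qquad \Gamma(y):=\E[G(Y^y_{T\vee t})].
\]
The function $G$ is called $\Kc_Tg$ in \cite{BBD}, and $\Gamma$ is the expected gain if no impulse is made. An admissible strategy ends at $\T[\phi]:=T\vee\vartheta_{N^\phi}$. Its expected gain is
\[
J(y;\phi):=\E_m[g(Y^\phi_{\T[\phi]},\upsilon,\epsilon_0)]=\E_m[G(Y^\phi_{\T[\phi]})],
\]
where we used Proposition \ref{prop:filter} on each event $\{N^\phi=i\}\in\Gc_i$. On $\Db$, the value function and the \emph{accumulation probability} are
\[
\vr(y):=\sup_{\phi\in\Phi^z}J(y;\phi),\qquad p(y):=\sup_{\phi\in\bar\Phi^z}\P_m[N^\phi=\infty].
\]
On $\Db^c$, we set $\vr:=G$ and $p:=0$.

We define $\vr_<$ as $\vr$, but over $\Phi^z_<$. We define $\vr_n$ by further restricting the finite $\tau_i$ to $\pi_n\cup\{t\}$, where $\pi_n:=\{jT2^{-n}:0\le j\le2^n\}$. Clearly $\vr_n\le\vr_<\le\vr$.

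\section{Value function characterization}\label{sec:main}

Let us set
\[
\Lc\vp:=\partial_t\vp+\langle\mu,D\vp\rangle+\tfrac12{\rm Tr}[\sigma\sigma^\top D^2\vp],\qquad
\Kc^af:=\int f\,d\kr(\cdot|\cdot,a),\qquad \Kc f:=\sup_{a\in\Ab}\Kc^af .
\]
Before $T$, the controller either waits or acts. At $T$, she either stops or acts. This leads to the equation of \cite{BBD}:
\begin{equation}\label{eq:qvi}
\begin{aligned}
\min\{-\Lc w,\ w-\Kc w\}&=0&&\text{on }[0,T)\times\R^d\times\Mb,\\
\min\{w-G,\ w-\Kc w\}&=0&&\text{on }\{T\}\times\R^d\times\Mb .
\end{aligned}
\end{equation}
It is an obstacle problem, with obstacle
\[
\Oc w:=\Kc w\ \text{ for }t<T,\qquad \Oc w:=\Kc w\vee G\ \text{ for }t=T.
\]
Since $\Lc$ does not act on $m$, we use test functions of $z$ only.

\begin{Definition}\label{def:visc}
All functions in this definition are bounded.
\begin{enumerate}[(a)]
\item Let $\psi$ be usc on $\Db$. A usc function $U$ is a \emph{sub-solution for the obstacle $\psi$} if $U\le\psi$ at $t=T$ and, for each fixed $m$, $\min\{-\Lc U,U-\psi\}\le0$ on $[0,T)\times\R^d$ in the viscosity sense.
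\item A usc function $U$ on $\Yb$ is a \emph{sub-solution} of \eqref{eq:qvi} if it is a sub-solution for some usc obstacle $\psi\le\Oc U$. It is \emph{strict} if one can take $\psi\le\Oc(U-c)$ for some constant $c>0$.
\item An lsc function $V$ on $\Yb$ is a \emph{super-solution} if $V\ge\Oc V$ on $\Db$ and, for each fixed $m$, $-\Lc V\ge0$ on $[0,T)\times\R^d$ in the viscosity sense.
\item A function $w$ on $\Yb$ is a \emph{solution} if $w=G$ on $\Db^c$, its usc envelope $w^*$ is a sub-solution, and its lsc envelope $w_*$ is a super-solution.
\end{enumerate}
We say that \emph{comparison holds} if $U\le V$ on $\Db^c$ implies $U\le V$ on $\Db$, for every sub-solution $U$ and super-solution $V$.
\end{Definition}

Our first result needs no further assumption.

\begin{Theorem}\label{thm:borel}
\begin{enumerate}[\rm(i)]
\item The function $\vr$ is upper semi-analytic. Let $y\in\Db$. For each $\phi\in\Phi^z$, let $\theta^\phi$ be an $\F^\phi$-stopping time with values in $[t,\T[\phi]]\setminus\bigcup_i[\tau_i,\vartheta_i)$. Then
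\begin{equation}\label{eq:dpp}
\vr(y)=\sup_{\phi\in\Phi^z}\E_m\big[\vr(Y^\phi_{\theta^\phi})\big].
\end{equation}
\item The function $\vr$ is the pointwise supremum of the strict sub-solutions $U$ such that $U\le G$ on $\Db^c$.
\item If $U$ is a sub-solution, $V$ is a super-solution and $U\le V$ on $\Db^c$, then
\begin{equation}\label{eq:est}
U-V\le p\,\sup(U-V)^+ .
\end{equation}
\end{enumerate}
\end{Theorem}

We now introduce the continuity assumption of \cite{BBD}:
\begin{equation}\tag{H}\label{H}
\text{$G$ is continuous, and $\Kc f$ is usc (resp.\ lsc) on $\Db$ for all bounded usc (resp.\ lsc) $f$.}
\end{equation}
Its second part holds if $\Ab$ is compact and $\kr$ is weakly continuous. Under \eqref{H}, one can take $\psi=\Oc U$ in Definition \ref{def:visc}(b), and our sub- and super-solutions are those of \cite{BBD}, see Remark \ref{rem:def}. ``Comparison holds'' is then exactly \cite[Assumption 3.1]{BBD}.

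We also need the following compatibility condition, which is familiar in impulse control, see e.g.\ \cite{EM}:
\begin{equation}\tag{C}\label{C}
\Kc G\le G\quad\text{on }\{T\}\times\R^d\times\Mb .
\end{equation}
Here is our main result.

\begin{Theorem}\label{thm:main}
Let \eqref{H} hold.
\begin{enumerate}[\rm(i)]
\item The following are equivalent:
\begin{itemize}
\item comparison holds;
\item $p\equiv0$;
\item $\vr$ is the largest sub-solution that is at most $G$ on $\Db^c$.
\end{itemize}
Moreover, $p$ is the smallest non-negative function for which \eqref{eq:est} always holds.
\item A solution exists if and only if \eqref{C} holds. In this case, $\vr$ is an lsc solution, it is the smallest super-solution that is at least $G$ on $\Db^c$, and $\vr=\vr_<=\lim_n\vr_n$.
\item Let \eqref{C} hold. If $p(y)=0$, every solution is continuous at $y$ and equals $\vr(y)$ there. If $p(y)>0$, solutions take arbitrarily large values at $y$.
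\end{enumerate}
In particular, \eqref{eq:qvi} has exactly one solution if and only if \eqref{C} holds and $p\equiv0$. This solution is $\vr=\vr_<$, and it is continuous.
\end{Theorem}

\begin{Remark}
Under \eqref{H} and \eqref{C}, the equation determines $\vr$ even if comparison fails. Indeed, $\vr$ is the only super-solution, equal to $G$ on $\Db^c$, that is a supremum of strict sub-solutions.
\end{Remark}

\begin{Remark}
By \eqref{eq:sandwich} below, \eqref{eq:dpp} remains true over any subset of $\Phi^z$ that has the same value. It thus holds over $\Phi^z_<$ if delays are positive, or under \eqref{H} and \eqref{C}. Some restriction is needed for this class. If $\zr'=(t,x+1)$ and $g=\arctan x$, then $\vr_<(T,x)=g(x+1)$, whereas the analogue of \eqref{eq:dpp} with $\theta^\phi=T$ would give $g(x+2)$.
\end{Remark}

\section{Dynamic programming and viscosity solution properties}\label{sec:proofs}

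We first study the waiting period between two impulses, and then iterate. We use the following facts from \cite[Lemmas 7.27 and 7.30, Propositions 7.47, 7.48 and 7.50]{BS}. Bounded upper semi-analytic functions on Borel spaces are universally measurable. They are stable under maxima, bounded limits, integration against Borel kernels and partial suprema. A partial supremum has a universally measurable $\eps$-maximizer, which coincides with a Borel map almost everywhere for any given finite measure. We call such a map an \emph{$\eps$-selector}.

We also use Lusin's theorem in the following form. Given a finite measure, a bounded universally measurable $f$ has bounded usc minorants whose integrals approach that of $f$. To see this, keep $f$ on a large compact set on which it is continuous, and take $\inf f$ elsewhere.

\subsection{Optimal stopping with a measurable obstacle}

The compact subsets $S$ of $\Zb$, including $\emptyset$, form a Polish space for the Vietoris topology. The time
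\[
\rho_S:=\inf\{s\in[t,T]:Z^z_s\in S\}\wedge T
\]
is a lower-semicontinuous, hence Borel, function of $(S,t,X^z)$. For $\psi$ bounded and upper semi-analytic on $\Db$, the function
\[
\Rc\psi(y):=\sup_S\E[\psi(Y^y_{\rho_S})],\qquad y\in\Db,
\]
is therefore upper semi-analytic and has $\eps$-selectors. Taking $S=\{z\}$ gives $\Rc\psi\ge\psi$, and equality holds at $t=T$. The operator $\Rc$ is monotone. It commutes with the addition of constants and with bounded increasing limits.

We rely on the classical theory for a bounded \emph{Lipschitz} obstacle $\psi$, see \cite[Section 3.1]{Kry} and \cite{Pha}. Let $h(y)$ be the supremum of $\E[\psi(Y^y_\tau)]$ over all stopping times $\tau$ with values in $[t,T]$.
\begin{enumerate}
\item[(S1)] The function $h$ is continuous. The process $h(Y^y)$ is a supermartingale on $[t,T]$, and a martingale until $Y^y$ first hits $\{h=\psi\}$.
\item[(S2)] For each $m$, $h(\cdot,m)$ is a viscosity solution of $\min\{-\Lc h,h-\psi\}=0$ with $h=\psi$ at $T$. It lies above every bounded usc sub-solution and below every bounded lsc super-solution of this problem.\footnote{For semicontinuous functions, this is the standard comparison proof. One adds $\delta e^{-\kappa t}(1+|x|^2)$, with $\kappa$ large, to the super-solution, doubles the variables with the penalty $n|x-x'|^2+j|t-t'|^2$, applies \cite[Theorem 3.2]{CIL}, and lets $j\to\infty$, then $n\to\infty$, then $\delta\to0$.}
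\end{enumerate}
Here $m$ is only a parameter, in which $h$ is uniformly Lipschitz.

\begin{Lemma}\label{lem:stop}
Let $\psi$ be bounded and upper semi-analytic on $\Db$.
\begin{enumerate}[\rm(a)]
\item If $\psi$ is usc (resp.\ lsc), so is $\Rc\psi$. If $\psi$ is usc, then $\Rc\psi(y)=\E[\psi(Y^y_\rho)]$ for some stopping time $\rho$ with values in $[t,T]$.
\item Let $\vartheta\le\tau\le T$ be $\F$-stopping times. Let $\eta$ be $\Db$-valued and $\Fc_\vartheta$-measurable, with time component $\vartheta$. Then $\E_m[\psi(Y^\eta_\tau)|\Fc_\vartheta]\le\Rc\psi(\eta)$.
\item $\Rc\Rc\psi=\Rc\psi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Step 1. Let $\psi$ be usc. Take bounded Lipschitz functions $\psi_n\downarrow\psi$, with stopping values $h_n$, and set $h:=\inf_nh_n$. Then $h$ is usc, $h\ge\psi$, and $h=\psi$ at $T$. In the setting of (b), the process $s\mapsto h_n(Y^\eta_{s\vee\vartheta})$ is a continuous supermartingale, by (S1) and the strong Markov property. Hence
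\begin{equation}\label{eq:super}
\E_m[h(Y^\eta_\tau)|\Fc_\vartheta]\le h(\eta).
\end{equation}
In particular $\Rc\psi\le h$.

Fix $y$. Let $\rho_n$ be the first time $Y^y$ hits $\{h_n=\psi_n\}$, and set $\rho_{k,l}:=\min_{k\le n\le l}\rho_n$. At $Y^y_{\rho_{k,l}}$, we have $h_l\le h_n=\psi_n\le\psi_k$ for some $n\in[k,l]$. Since $\rho_{k,l}\le\rho_l$, we get
\[
h(y)\le h_l(y)=\E[h_l(Y^y_{\rho_{k,l}})]\le\E[\psi_j(Y^y_{\rho_{k,l}})],\qquad j\le k\le l.
\]
Send $l$, then $k$, then $j$ to infinity. This gives $h(y)\le\E[\psi(Y^y_\rho)]$ for $\rho:=\liminf_n\rho_n$. By \eqref{eq:super}, equality holds and $h(Y^y_\rho)=\psi(Y^y_\rho)$ a.s.

Choose a compact $S\subset\{h(\cdot,m)=\psi(\cdot,m)\}$ that contains $Z^z_\rho$ with probability at least $1-\eps$. On that event, $\rho_S\le\rho$. Using \eqref{eq:super} between $\rho_S\wedge\rho$ and $\rho$, we obtain
\[
\E[\psi(Y^y_{\rho_S})]=\E[h(Y^y_{\rho_S})]\ge\E[h(Y^y_{\rho_S\wedge\rho})]-2\eps\|h\|\ge h(y)-2\eps\|h\| .
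\]
Thus $\Rc\psi=h$. Applied to a constant sequence, this shows that $\Rc\psi_n=h_n$, so that $\Rc\psi_n\downarrow\Rc\psi$. The lsc case of (a) follows by approximating $\psi$ from below by Lipschitz functions.

Step 2. Let $\psi$ be general, let $B\in\Fc_\vartheta$, and let $\psi'\le\psi$ be bounded and usc. By Step 1,
\[
\E_m[\1_B\psi'(Y^\eta_\tau)]\le\E_m[\1_B\Rc\psi'(\eta)]\le\E_m[\1_B\Rc\psi(\eta)].
\]
Lusin's theorem for the law of $Y^\eta_\tau$ gives (b).

Step 3. Fix $y$ and $S$. Let $S'(\cdot)$ be an $\eps$-selector for $\Rc\psi$ under the law of $Y^y_{\rho_S}$. Let $\tau$ be the first time $s\ge\rho_S$ at which $Z^z_s\in S'(Y^y_{\rho_S})$, capped at $T$. The strong Markov property and (b) give
\[
\E[\Rc\psi(Y^y_{\rho_S})]-\eps\le\E[\psi(Y^y_\tau)]\le\Rc\psi(y).
\]
This proves (c).
\end{proof}

We next relate $\Rc$ to viscosity inequalities. We write $\limsup^*f_n(y):=\limsup_{(y',n)\to(y,\infty)}f_n(y')$, and define $\liminf_*$ in the same way.

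\begin{Lemma}\label{lem:visc}
Let $\psi$ be bounded and usc on $\Db$.
\begin{enumerate}[\rm(a)]
\item Let $U_n$ be uniformly bounded sub-solutions for obstacles $\psi_n$ with $\limsup^*\psi_n\le\psi$. If $U:=\limsup^*U_n$ satisfies $U\le\psi$ at $T$, then $U$ is a sub-solution for $\psi$.
\item $\Rc\psi$ is the largest sub-solution for the obstacle $\psi$.
\item A bounded lsc $V$ on $\Db$ satisfies $-\Lc V(\cdot,m)\ge0$ on $[0,T)\times\R^d$ for all $m$ if and only if $\Rc V=V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $U(\cdot,m)-\vp$ have a strict local maximum at $z$, with $t<T$. Take $(z_j,m_j,n_j)\to(z,m,\infty)$ such that $U_{n_j}(z_j,m_j)\to U(z,m)$. Keeping $m_j$ fixed, maximize $U_{n_j}(\cdot,m_j)-\vp$ over a small compact neighborhood of $z$. By strictness, the maximizers $\hat z_j$ tend to $z$, and $U_{n_j}(\hat z_j,m_j)\to U(z,m)$. We then pass to the limit in the viscosity inequality at $(\hat z_j,m_j)$. No compactness in $m$ is used.

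(b) Take Lipschitz functions $\psi_n\downarrow\psi$. Since $\Rc\psi_n\downarrow\Rc\psi$, (S2) and (a) show that $\Rc\psi$ is a sub-solution for $\psi$. Any sub-solution for $\psi$ is also one for $\psi_n$, so it lies below every $\Rc\psi_n$.

(c) Assume $-\Lc V\ge0$, and take bounded Lipschitz functions $\chi_n\uparrow V$. By (S2), $V\ge\Rc\chi_n\uparrow\Rc V$. Conversely, assume $\Rc V=V$, and let $\vp$ touch $V(\cdot,m)$ from below at $z$, with $t<T$. Let $S$ be the union of the lateral and terminal boundaries of a small cylinder $[t,t+r]\times\bar B_r(x)$. Then $\rho_S>t$ and $\vp(z)\ge\E[\vp(Z^z_{\rho_S})]$. By It\^o's formula, this excludes $\Lc\vp(z)>0$.
\end{proof}

\subsection{Dynamic programming}

For $f$ bounded and upper semi-analytic on $\Yb$, define
\[
\Bc f:=\Rc\Oc f\ \text{ on }\Db,\qquad \Bc f:=G\ \text{ on }\Db^c .
\]
Taking $S=\emptyset$ shows that $\Bc f\ge\Gamma$. Hence $\Oc f\le\Kc f\vee\Gamma\le\Rc\Oc f$, and Lemma \ref{lem:stop}(c) gives
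\begin{equation}\label{eq:B}
\Bc f=\Rc(\Kc f\vee\Gamma)\quad\text{on }\Db .
\end{equation}

\begin{Lemma}\label{lem:step}
Fix $y\in\Db$ and the first $i$ steps of a strategy. Given a choice of $(\tau_{i+1},\alpha_{i+1})$, set
\[
I_i(f):=\E_m\big[f(\eta_{i+1})\1_{\{\tau_{i+1}<\infty\}}+G(Y^i_T)\1_{\{\tau_{i+1}=\infty\}}\,\big|\,\Hc_i\big].
\]
On $\{\vartheta_i\le T\}$, we have $I_i(f)\le\Bc f(\eta_i)$ for every choice. For each $\eps>0$, some choice gives $I_i(f)\ge\Bc f(\eta_i)-\eps$ there.
\end{Lemma}

\begin{proof}
By Proposition \ref{prop:filter}, we may replace $f(\eta_{i+1})$ by $\Kc^{\alpha_{i+1}}f(Y^i_{\tau_{i+1}})$. The integrand is then at most $\Oc f(Y^i_{\tau_{i+1}\wedge T})$. Since $\Hc_i\subset\Fc_{\vartheta_i}$, Lemma \ref{lem:stop}(b) gives the upper bound.

Let $S(\cdot)$ be an $\eps/2$-selector for \eqref{eq:B} under the law of $\eta_i$. Let $\rho$ be the first time $s\ge\vartheta_i$ at which $(s,X^i_s)\in S(\eta_i)$, capped at $T$. Under the law of $Y^i_\rho$, choose a Borel version $B$ of $\{\Kc f>\Gamma\}$ and an $\eps/2$-selector $a(\cdot)$ for $\Kc f$. Take $(\tau_{i+1},\alpha_{i+1}):=(\rho,a(Y^i_\rho))$ if $\vartheta_i\le T$ and $Y^i_\rho\in B$. Otherwise, take $\tau_{i+1}:=\infty$ and a fixed action. This uses only $\Hc_i$ and the past of $X^i$. By the strong Markov property at $\rho$ and at $\vartheta_i$,
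\[
I_i(f)\ge\E_m[(\Kc f\vee\Gamma)(Y^i_\rho)|\Hc_i]-\eps/2\ge\Bc f(\eta_i)-\eps .\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:iter}
Set $w_{-1}:=-\|g\|$ and $w_n:=\Bc w_{n-1}$. Then $w_0=\Gamma$, $w_n\uparrow\vr$ and $\vr=\Bc\vr$.
\end{Proposition}

\begin{proof}
The strong Markov property gives $\Rc\Gamma=\Gamma$, so $w_0=\Gamma$ by \eqref{eq:B}. Let $N^\phi\le n$, and set $J_i:=\E_m[G(Y^\phi_{\T[\phi]})|\Hc_i]$. On $\{\vartheta_n<\infty\}$, we have $J_n=\Gamma(\eta_n)$. For $i<n$, we have $J_i=G(\eta_i)$ on $\{T<\vartheta_i<\infty\}$, and
\[
J_i=\E_m\big[J_{i+1}\1_{\{\tau_{i+1}<\infty\}}+G(Y^i_T)\1_{\{\tau_{i+1}=\infty\}}\big|\Hc_i\big]\quad\text{on }\{\vartheta_i\le T\}.
\]
By Lemma \ref{lem:step} and backward induction, $J_i\le w_{n-i}(\eta_i)$ on $\{\vartheta_i<\infty\}$. Now build $\phi$ forward, choosing step $i+1$ as in that lemma with $f=w_{n-i-1}$. The same induction gives $J_0\ge w_n(y)-n\eps$.

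Hence $w_n$ is the value with at most $n$ impulses, and $w_n\uparrow\vr$. Finally, $\Bc$ commutes with bounded increasing limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borel}(i)]
By Proposition \ref{prop:iter}, $\vr$ is upper semi-analytic and $\Rc\vr=\vr\ge\Kc\vr$ on $\Db$. Fix $\phi\in\Phi^z$ and write $\theta$ for $\theta^\phi$. It suffices to show that
\begin{equation}\label{eq:sandwich}
J(y;\phi)\le\E_m[\vr(Y^\phi_\theta)]\le\vr(y).
\end{equation}
On $\{\vartheta_i\le T\}$, set $\kappa_i:=\tau_{i+1}\wedge T$, $\theta_i:=(\theta\vee\vartheta_i)\wedge\kappa_i$, and
\[
A_i:=\vr(Y^i_{\theta_i})-\vr(\eta_i),\quad A_i':=\vr(Y^i_{\kappa_i})-\vr(Y^i_{\theta_i}),\quad
\Delta_i:=\big(\vr(\eta_{i+1})-\vr(Y^i_{\kappa_i})\big)\1_{\{\tau_{i+1}<\infty\}} .
\]
Set these three variables to $0$ elsewhere. Since $\theta$ avoids the latency periods,
\begin{align*}
\vr(Y^\phi_\theta)-\vr(y)&=\sum_{i\ge0}\big(A_i+\Delta_i\1_{\{\tau_{i+1}\le\theta\}}\big),\\
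\vr(Y^\phi_{\T[\phi]})-\vr(Y^\phi_\theta)&=\sum_{i\ge0}\big(A'_i+\Delta_i\1_{\{\theta<\tau_{i+1}\}}\big).
\end{align*}
The number of non-zero terms is bounded. By Lemma \ref{lem:stop}(b), $A_i$ and $A'_i$ have non-positive expectations. By Proposition \ref{prop:filter}, $\E_m[\Delta_i|\Gc_i]\le0$. On $\{s<\tau_{i+1}\}$, everything observed up to time $s$ is $\Gc_i$-measurable. Hence
\[
\{\theta<\tau_{i+1}\}=\bigcup_{s\in\mathbb Q}\{\theta<s<\tau_{i+1}\}
\]
belongs to $\Gc_i$ up to null sets. Both sums therefore have non-positive expectation. Since $\vr\ge G$ for $t\ge T$, \eqref{eq:sandwich} follows.
\end{proof}

\subsection{Sub-solutions and the comparison estimate}

By Lemma \ref{lem:visc}, every sub-solution $U$ and every super-solution $V$ satisfy
\begin{equation}\label{eq:mild}
U\le\Bc U\quad\text{and}\quad V\ge\Bc V\qquad\text{on }\Db .
\end{equation}
Theorem \ref{thm:borel}(iii) is thus a consequence of the next result.

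\begin{Proposition}\label{prop:est}
Let $U$ and $V$ be bounded upper semi-analytic functions that satisfy \eqref{eq:mild}, with $U\le V$ on $\Db^c$. Then \eqref{eq:est} holds.
\end{Proposition}

\begin{proof}
Fix $y\in\Db$. Lemma \ref{lem:step} provides $\phi\in\bar\Phi^z$ such that, for all $i$ and on $\{\vartheta_i\le T\}$,
\[
U(\eta_i)\le I_i(U)+\eps2^{-i-1}\quad\text{and}\quad V(\eta_i)\ge I_i(V).
\]
When we subtract, the terms in $G$ cancel. Since $U\le V$ on $\Db^c$, the numbers $d_i:=\E_m[(U-V)(\eta_i)\1_{\{\vartheta_i\le T\}}]$ satisfy $d_i\le d_{i+1}+\eps2^{-i-1}$. Hence
\[
(U-V)(y)=d_0\le\eps+\P_m[N^\phi\ge n]\,\sup(U-V)^+ .
\]
Let $n\to\infty$, bound $\P_m[N^\phi=\infty]$ by $p(y)$, and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borel}(ii)]
Step 1. Let $U$ be a strict sub-solution with constant $c$, such that $U\le G$ on $\Db^c$. Set $\delta:=\sup(U-\vr)^+$. Then $\Oc(U-c)\le\Oc\vr+(\delta-c)^+$, so Lemma \ref{lem:visc}(b) gives $U\le\vr+(\delta-c)^+$. Hence $\delta\le(\delta-c)^+$, that is $\delta=0$.

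Step 2. We prove the following by induction on $n\ge-1$. For each $\eps>0$ and each sub-probability $\nu$ on $\Yb$, there is a strict sub-solution $U\le w_n$ with $\int(w_n-U)d\nu\le\eps$. Taking $\nu=\delta_y$ will then conclude the proof. For $n=-1$, take $U=-\|g\|$ with the obstacle $-\|g\|-c\1_{\{t<T\}}$.

Assume the claim for $n$. Let $S(\cdot)$ be an $\eps$-selector for $\Rc\Oc w_n$ under $\nu|_\Db$. Let $\nu'$ be the law of $Y^y_{\rho_{S(y)}}$ when $y$ is distributed according to $\nu|_\Db$. For all bounded usc $\psi$, we then have
\begin{equation}\label{eq:nu}
\int_\Db(w_{n+1}-\Rc\psi)\,d\nu\le\eps+\int(\Oc w_n-\psi)\,d\nu' .
\end{equation}
Let $a(\cdot)$ be an $\eps$-selector for $\Kc w_n$ under $\nu'$. Apply the claim to the measure $\int\kr(\cdot|y,a(y))\nu'(dy)$. This gives a strict sub-solution $U'\le w_n$, with an obstacle $\psi'$ and a constant $c$ that we may take smaller than $\eps$. Since
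\[
\Oc w_n-\Oc U'\le\Kc w_n-\Kc U'\le\Kc^{a(\cdot)}(w_n-U')+\eps\qquad\nu'\text{-a.e.},
\]
we have $\int(\Oc w_n-\Oc(U'-c))d\nu'\le3\eps$. By Lusin's theorem, there is a usc $\psi$ with $\psi'\le\psi\le\Oc(U'-c)$ and $\int(\Oc w_n-\psi)d\nu'\le4\eps$. There is also a compact $C\subset\Db^c$ on which $G$ is continuous, with $\int_{\Db^c\setminus C}(G-U')d\nu\le\eps$.

Define $U:=\Rc\psi$ on $\Db$, $U:=G$ on $C$, and $U:=U'$ elsewhere. By Lemma \ref{lem:visc}(b), $U'\le U\le w_{n+1}$. Since $\Db$ and $C$ are closed, $U$ is usc. It is a sub-solution for the obstacle $\psi\le\Oc(U-c)$, hence a strict sub-solution. By \eqref{eq:nu}, $\int(w_{n+1}-U)d\nu\le6\eps$.
\end{proof}

\subsection{Existence of solutions and discrete time approximation}

In this subsection, \eqref{H} is in force. Then $\Gamma$ is continuous. If $f$ is bounded and usc, so is $\Oc f$ on $\Db$. So is $\Bc f$ on $\Yb$, by Lemma \ref{lem:stop}(a) and because $\Bc f\ge G$ at $T$. From $\vr=\Bc\vr\le\Bc\vr^*$, we deduce that
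\begin{equation}\label{eq:vstar}
\vr^*\le\Bc\vr^* .
\end{equation}

\begin{Lemma}\label{lem:fixed}
Let \eqref{C} hold. If $w$ is bounded, upper semi-analytic and $w=\Bc w$, then $w_*$ is a super-solution.
\end{Lemma}

\begin{proof}
Since $w\ge\Gamma$ and $w=G$ on $\Db^c$, we have $w_*=G$ for $t\ge T$. Hence $\Oc w_*=\Kc G\vee G=w_*$ at $T$. The functions $\Kc w_*$ and $\Rc w_*$ are lsc on $\Db$ and at most $w$. They are therefore at most $w_*$ for $t<T$. We conclude by Lemma \ref{lem:visc}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Step 1. Let $w$ be a solution. At $T$, we have $w_*\le G$ because $w=G$ on $\Db^c$, and $w_*\ge\Kc w_*\vee G$ because $w_*$ is a super-solution. Thus $w_*=G$ for $t\ge T$, and \eqref{C} follows.

Step 2. Assume \eqref{C} from now on. By \eqref{eq:B}, Lemma \ref{lem:stop}(a) and induction, each $w_n$ with $n\ge0$ is continuous on $\Yb$ and equals $G$ for $t\ge T$. Hence $\vr$ is lsc, and it is a super-solution by Lemma \ref{lem:fixed}.

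Each $w_n$ is a sub-solution for the obstacle $\Oc w_{n-1}\le\Oc\vr^*$. Moreover $\limsup^*w_n=\vr^*$, and $\vr^*\le\Oc\vr^*$ at $T$ by \eqref{eq:vstar}. By Lemma \ref{lem:visc}(a), $\vr^*$ is a sub-solution. So $\vr$ is a solution.

If $V$ is a super-solution with $V\ge G$ on $\Db^c$, then $V\ge\Bc V\ge\Gamma$ on $\Yb$. By induction $V\ge w_n$ for all $n$, so $V\ge\vr$.

Step 3. It remains to prove that $\liminf_n\vr_n\ge\vr$. Define $\Rc_n$ as $\Rc$, but with $\rho_S$ replaced by the first point of $\pi_n$ strictly after $\rho_S$, or by $T$ if there is none. Set
\[
\Bc_nf:=\Rc_n(\Kc f\vee\Gamma)\ \text{ for }t<T,\qquad \Bc_nf:=G\ \text{ for }t\ge T.
\]
Repeat the constructions of Lemma \ref{lem:step} and Proposition \ref{prop:iter} with these rounded times, making no impulse once $\vartheta_i\ge T$. The impulse times are strictly increasing and lie in $\pi_n$. Hence $\Bc_n^k\Gamma\le\vr_n$ for all $k$.

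It thus suffices to show that $\liminf_*\Bc_n^k\Gamma\ge w_k$. This is clear for $k=0$, so assume it for $k$. Let $f_j$ be the lsc envelope of $\inf_{n\ge j}\Bc_n^k\Gamma$. Then $f_j$ increases to a limit that is at least $w_k$. Let $\chi\le\Kc f_j\vee\Gamma$ be bounded and Lipschitz. For $n\ge j$ and $t<T$, the usual moment estimate on the increments of $X^z$ gives
\[
\Bc_n^{k+1}\Gamma\ge\Rc_n\chi\ge\Rc\chi-C_\chi(1+|x|)2^{-n/2}.
\]
Thus $\liminf_*\Bc_n^{k+1}\Gamma\ge\Rc\chi$ for $t<T$. Let $\chi$ increase to the lsc function $\Kc f_j\vee\Gamma$, and then let $j\to\infty$. By \eqref{eq:B}, we obtain the claim for $k+1$ at points with $t<T$. At points with $t\ge T$, it holds because $w_{k+1}=\Gamma$ there, while $\Bc_nf\ge\Gamma$ everywhere.
\end{proof}

\begin{Remark}\label{rem:def}
In \cite{BBD}, test functions belong to $C^{1,2,0}(\Db)$, contacts are global, and the inequalities in \eqref{eq:qvi} are required only at contact points. Our sub- and super-solutions clearly satisfy this definition. Let us check the converse under \eqref{H}.

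Let $U$ be a bounded sub-solution in that sense, and let $\vp$ touch $U(\cdot,m_0)$ from above at $z_0$. After changing $\vp$ away from $z_0$, the contact is global on $\Zb$ and $\vp\to\infty$ as $|x|\to\infty$. Then $m\mapsto\sup_z(U(z,m)-\vp(z))$ is bounded, usc, and vanishes at $m_0$. It is therefore at most $\omega({\rm d}(m,m_0))$ for some continuous $\omega$ with $\omega(0)=0$. So $\vp+\omega({\rm d}(\cdot,m_0))$ is a test function in the sense of \cite{BBD}, and the viscosity inequalities hold for each fixed $m$. The same argument applies to a super-solution $V$.

For the pointwise inequalities, fix $m$ and set $\chi_n:=n|x-x_0|^2+n^2(T-t)$. The maximizers $z_n$ of $U-\chi_n$ tend to $(T,x_0)$, and $\Lc\chi_n(z_n)<0$ for large $n$. Hence $U(T,x_0)\le U(z_n)\le\Oc U(z_n)$, which gives $U\le\Oc U$ at $T$. For the same reason, the minimizers of $V+\chi_n$ eventually lie on $\{t=T\}$, which gives $V\ge G$ at $T$. Finally, minimizing $V+n|z-z_0|^2$ and using that $\Kc V$ is lsc gives $V\ge\Kc V$ at every $z_0$.
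\end{Remark}

\section{A necessary and sufficient condition for comparison}\label{sec:comp}

In this section we complete the proof of Theorem \ref{thm:main}, and then explain how to check that $p\equiv0$. The main point is that $p$ is itself a sub-solution of the equation with $g=0$. We write $\Bc^0$ for the operator $\Bc$ with $g=0$, so that $\Bc^0f=\1_\Db\,\Rc\Kc f$ for $f\ge0$.

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}

\begin{Proposition}\label{prop:p}
Under \eqref{H}, $p$ is usc and $p=\Bc^0p$.
\end{Proposition}

\begin{proof}
Let $\Cc$ be the set of usc functions $f:\Yb\to[0,1]$ such that
\[
\P_m[N^\phi=\infty|\Hc_i]\le f(\eta_i)\quad\text{a.s. on }\{\vartheta_i<\infty\},
\]
for all $y\in\Db$, $\phi\in\bar\Phi^z$ and $i\ge0$. It contains $1$ and is stable under countable infima.

It is also stable under $\Bc^0$. Indeed, let $f\in\Cc$. Then $\Bc^0f$ is usc. The conditional probability vanishes on $\{T<\vartheta_i<\infty\}$. On $\{\vartheta_i\le T\}$, conditioning first on $\Hc_{i+1}$ and using Lemma \ref{lem:step} gives
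\[
\P_m[N^\phi=\infty|\Hc_i]\le\E_m[f(\eta_{i+1})\1_{\{\tau_{i+1}<\infty\}}|\Hc_i]\le\Bc^0f(\eta_i).
\]

Let $f_\circ$ be the pointwise infimum of $\Cc$. By Lindel\"of's theorem, applied to the open sets $\{(y,r):f(y)<r\}$, it is the infimum of a countable subfamily. Hence $f_\circ\in\Cc$, and therefore $f_\circ\le\Bc^0f_\circ$. The case $i=0$ gives $p\le f_\circ$.

The function $U:=\Bc^0f_\circ$ satisfies $U\le\Bc^0U$, is at most $1$, and vanishes on $\Db^c$. Proposition \ref{prop:est}, with $g=0$ and $V=0$, gives $U\le p$. Thus $p\le f_\circ\le\Bc^0f_\circ\le p$.
\end{proof}

For $\lambda>0$, set $U_\lambda:=\lambda p-\|g\|$. Then $U_\lambda\le G$ on $\Db^c$ and $U_\lambda=\Rc\Kc U_\lambda$ on $\Db$. By Lemma \ref{lem:visc}(b), $U_\lambda$ is a sub-solution of \eqref{eq:qvi}.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Assume $p\equiv0$. Comparison follows from \eqref{eq:est}. By \eqref{eq:vstar} and Proposition \ref{prop:est}, $\vr^*\le\vr$. So $\vr$ is usc, and $\vr=\Rc\Oc\vr$ is a sub-solution by Lemma \ref{lem:visc}(b). Proposition \ref{prop:est} with $V=\vr$ shows that it is the largest one that is at most $G$ on $\Db^c$.

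Conversely, the constant $\|g\|$ is a super-solution and dominates $\vr$. Each of the two other properties therefore implies $U_\lambda\le\|g\|$ for all $\lambda$, that is $p\equiv0$.

Finally, suppose that \eqref{eq:est} always holds with some $p'\ge0$ in place of $p$. Taking $U=U_\lambda$ and $V=\|g\|$ gives $\lambda p-2\|g\|\le\lambda p'$ for all $\lambda$. Hence $p\le p'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $w$ be a solution. By (ii) and Proposition \ref{prop:est},
\[
\vr\le w_*\le w\le w^*\le\vr+p\,\|w^*-\vr\| .
\]
This settles the case $p(y)=0$.

For the other case, we use Tarski's fixed point argument. Let $\Cc_\lambda$ be the set of bounded usc functions $f\ge U_\lambda$ such that $\Bc f\le f$. It contains the constant $\lambda+\|g\|$. Its infimum $w^\lambda$ is usc, and belongs to $\Cc_\lambda$ because $\Bc$ is monotone. Since $U_\lambda\le\Bc U_\lambda$, the function $\Bc w^\lambda$ also belongs to $\Cc_\lambda$. Hence $w^\lambda=\Bc w^\lambda$. By Lemmas \ref{lem:visc}(b) and \ref{lem:fixed}, $w^\lambda$ is a solution, and $w^\lambda(y)\ge\lambda p(y)-\|g\|$.
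\end{proof}

\subsection{Checking the condition}

The definition of $p(z,m)$ makes sense for every probability $m$ on $\Ur$, and does not involve $g$. Call a set $\{t\}\times C$, with $t\le T$ and $C\subset\R^d$ compact and non-empty, a \emph{trap for $u\in\Ur$} if each $x\in C$ admits an action $a$ such that
\[
\zr'(t,x,a,u,\epsilon_1)\in\{t\}\times C\quad\text{a.s.}
\]
This is the analogue of a free loop in a switching problem.

\begin{Proposition}\label{prop:check}
\begin{enumerate}[\rm(a)]
\item If $p(\cdot,\delta_u)\equiv0$ for every $u\in\Ur$, then $p\equiv0$. Hence, if \eqref{H} holds and $\Mb$ contains the Dirac masses, comparison holds if and only if it holds for each of the finite dimensional equations obtained with $\Mb=\{\delta_u\}$.
\item Fix $u\in\Ur$. Assume that $\Ab$ is compact, that $(z,a)\mapsto\zr'(z,a,u,e)$ is continuous for each $e$, and that $F(\cdot,u,\cdot)$ is bounded. Then $p(\cdot,\delta_u)\equiv0$ if and only if there is no trap for $u$.
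\end{enumerate}
\end{Proposition}

\begin{proof}
(a) For every strategy, $\P_m[N^\phi=\infty]=\int\P_{\delta_u}[N^\phi=\infty]\,m(du)$. This gives the first claim. Each $\{\delta_u\}$ is stable under Bayesian updating and inherits \eqref{H}, so the second claim follows from Theorem \ref{thm:main}(i).

(b) We take $\Mb=\{\delta_u\}$ and $g=0$, and drop $m$ from the notation. If $f$ is the indicator of a trap, then $f\le\Kc f\le\Bc^0f$ on $\Db$. Hence $f\le p$ by Proposition \ref{prop:est}.

Conversely, assume $p\not\equiv0$. By Fatou's lemma and the compactness of $\Ab$, \eqref{H} holds, and the supremum in $\Kc f$ is attained for bounded usc $f$. Let $B$ be a compact set containing the values of $F(\cdot,u,\cdot)$. Let $\gamma$ be the maximum of the usc function $p$ on $[0,T]\times B$. Then $\Kc p\le\gamma$, so $p=\Bc^0p\le\gamma$ and $\gamma>0$. Let $\bar t$ be the last time at which this maximum is attained, and set $C:=\{x\in B:p(\bar t,x)=\gamma\}$.

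Suppose that $\Kc p(t,x)=\gamma$ with $t\ge\bar t$. A maximizing action leads a.s.\ to a point of $[t,T]\times B$ at which $p=\gamma$. Hence $t=\bar t$, and this action leads a.s.\ to $\{\bar t\}\times C$.

Now let $x\in C$. Lemma \ref{lem:stop}(a) gives a stopping time $\rho\ge\bar t$ with $\Kc p(Z^{(\bar t,x)}_\rho)=\gamma$ a.s. By the previous paragraph, $\rho=\bar t$, so $\Kc p(\bar t,x)=\gamma$. Hence $\{\bar t\}\times C$ is a trap.
\end{proof}

Under the assumptions of (b) for all $u$, it is thus enough that every action have a positive duration with positive probability. No uniformity in $u$ is required.

\begin{Remark}\label{rem:Psi}
The sufficient condition of \cite[Proposition 5.1]{BBD} asks in particular for a continuous $\Psi$, smooth in $z$ and bounded from below, with $\Lc\Psi\le\varrho\Psi$ and $\Psi-\Kc\Psi\ge\delta$ for some $\varrho,\delta>0$. After adding a constant, we may assume $\Psi\ge0$. Then $e^{-\varrho t}\Psi$ is a supermartingale between impulses, and each impulse decreases its conditional mean by at least $\delta e^{-\varrho T}$. That condition therefore forces $\sup_\phi\E_m[N^\phi]<\infty$. The next example shows that this is strictly stronger than $p\equiv0$.
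\end{Remark}

We conclude with four examples, all with $d=1$.

\begin{Example}[Unknown execution time]
Take $\Ur=(0,T]$, let $\Mb$ be the set of all probabilities on $\Ur$, and let
\[
\Ab=[-1,1],\qquad \zr'=(t+u,\,x+au),\qquad g=\arctan\big(x-(t-T)^+\big).
\]
Then $\Kc^af(y)=\int f(t+u,x+au,\delta_u)\,m(du)$, so \eqref{H} and \eqref{C} hold. Since $N^\phi\le1+T/\upsilon$, we have $p\equiv0$. Hence $\vr$ is continuous and is the unique solution.

Here $\Mb$ is not locally compact, and the likelihood has no $\sigma$-finite dominating measure. Moreover, acting as often as possible gives $\E_m[N^\phi]=\infty$ if $t<T$ and $\int u^{-1}m(du)=\infty$. So no function $\Psi$ as in Remark \ref{rem:Psi} exists.
\end{Example}

In the remaining examples, $\mu=\sigma=0$ and $\Ur$, $\Er$, $\Ab$ are singletons. The data are continuous, so \eqref{H} holds.

\begin{Example}[Comparison does not imply continuity]\label{ex:C}
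Take $\zr'=(t+\ell,x+1)$ with $0<\ell<T$, and $g=\arctan x$. Then $p\equiv0$, so comparison holds. However,
\[
\vr(t,x)=\vr_<(t,x)=\arctan\big(x+1+\lfloor(T-t)/\ell\rfloor\big)
\]
is discontinuous on $\Zb$. Condition \eqref{C} fails, and so does the conclusion of \cite[Theorem 3.1]{BBD}. By Theorem \ref{thm:main}(i), $\vr$ is still the largest sub-solution that is at most $G$ on $\Db^c$.
\end{Example}

\begin{Example}[Condition \eqref{C} does not imply continuity]
Take $\zr'=(t,(1+T-t)x)$ and $g=|x|\wedge1$. Then \eqref{C} holds, and $\vr(t,x)=\1_{\{x\ne0\}}$ for $t<T$. Every solution dominates $\vr$ and equals $g$ after $T$. Hence no solution is continuous.
\end{Example}

\begin{Example}[The class of solutions matters]
Take $\zr'=(t+(|x|\wedge T),x)$ and $g=0$. Then $p$ is the indicator of $[0,T]\times\{0\}$. By Theorem \ref{thm:main}, comparison fails and there are infinitely many solutions. They all vanish on the dense set $\{p=0\}$, so $0$ is the only continuous one. Thus $p\equiv0$, which is necessary for comparison and for uniqueness in the sense of Definition \ref{def:visc}, is only sufficient for uniqueness among continuous solutions.
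\end{Example}

\begin{thebibliography}{99}

\bibitem{Ale} G.~Aleksanyan. Optimal regularity in the optimal switching problem. arXiv:1410.1736.

\bibitem{BBD} N.~Baradel, B.~Bouchard and N.~M.~Dang. Optimal control under uncertainty and Bayesian parameters adjustments. \emph{SIAM J. Control Optim.}, 56, 2018. arXiv:1604.06340.

\bibitem{BC} N.~Baradel and Q.~Cormier. Optimal control under unknown intensity with Bayesian learning. arXiv:2411.04917.

\bibitem{BaS} E.~Bayraktar and M.~S\^irbu. Stochastic Perron's method for Hamilton--Jacobi--Bellman equations. \emph{SIAM J. Control Optim.}, 51, 2013.

\bibitem{BCS} C.~Belak, S.~Christensen and F.~T.~Seifried. A general verification result for stochastic impulse control problems. \emph{SIAM J. Control Optim.}, 55, 2017.

\bibitem{BL} A.~Bensoussan and J.-L.~Lions. \emph{Impulse Control and Quasi-Variational Inequalities}. Gauthier-Villars, 1984.

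\bibitem{BHS} P.~Bergault, Y.~Hafsi and L.~S\'anchez-Betancourt. Trading in CEXs and DEXs with priority fees and stochastic delays. arXiv:2602.10798.

\bibitem{Ber} D.~P.~Bertsekas. Proper policies in infinite-state stochastic shortest path problems. arXiv:1711.10129.

\bibitem{BS} D.~P.~Bertsekas and S.~E.~Shreve. \emph{Stochastic Optimal Control: The Discrete-Time Case}. Academic Press, 1978.

\bibitem{BP} B.~Bruder and H.~Pham. Impulse control problem on finite horizon with execution delay. \emph{Stochastic Process. Appl.}, 119, 2009.

\bibitem{Chr} S.~Christensen. On the solution of general impulse control problems using superharmonic functions. \emph{Stochastic Process. Appl.}, 124, 2014.

\bibitem{CKM} S.~N.~Cohen, C.~Knochenhauer and A.~Merkel. Optimal adaptive control with separable drift uncertainty. \emph{SIAM J. Control Optim.}, 2025.

\bibitem{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.}, 27, 1992.

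\bibitem{EM} B.~El~Asri and S.~Mazid. The finite horizon impulse control problem with arbitrary cost functions: the viscosity solution approach. arXiv:1901.05037.

\bibitem{EK} N.~El~Karoui. Les aspects probabilistes du contr\^ole stochastique. \emph{Lecture Notes in Math.} 876, Springer, 1981.

\bibitem{HM} S.~Hamad\`ene and M.-A.~Morlais. Viscosity solutions of systems of PDEs with interconnected obstacles and multi modes switching problems. arXiv:1104.2689.

\bibitem{Ish} H.~Ishii. Perron's method for Hamilton--Jacobi equations. \emph{Duke Math. J.}, 55, 1987.

\bibitem{Kry} N.~V.~Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.

\bibitem{Kun} H.~Kunita. Stochastic differential equations and stochastic flows of diffeomorphisms. \emph{Lecture Notes in Math.} 1097, Springer, 1984.

\bibitem{Pha} H.~Pham. Optimal stopping of controlled jump diffusion processes: a viscosity solution approach. \emph{J. Math. Systems Estim. Control}, 8, 1998.

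\bibitem{Sey} R.~C.~Seydel. General existence and uniqueness of viscosity solutions for impulse control of jump-diffusions. arXiv:1101.0172.

\end{thebibliography}

\end{document}
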